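\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\SREV}{\mathrm{SREV}}

\title{Optimality of Separate Selling beyond Finite Supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when separate auctions maximize Bayesian revenue from $n\ge2$
identically distributed additive buyers whose item values are independent and
have arbitrary distributions with finite means. Outside a degenerate case, they
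do so exactly when \emph{top selling}, which offers each item only at its highest
possible value, is optimal for one buyer. Mikami (2026) proved this for finite
supports, under both Bayesian and dominant-strategy incentive compatibility. Our
proof rests on a one-buyer criterion that also covers correlated item values. We
then show that the dominant-strategy part of Mikami's theorem extends to regular
continuous distributions, with or without an atom at the top, but is false in
general. In a two-item example whose supports have a single accumulation point,
separate selling is an optimal dominant-strategy mechanism for two buyers. It is
not optimal for three or more buyers, it is not Bayesian optimal, and top
selling is not optimal.
\end{abstract}

\section{Introduction}

A seller offers several items to buyers with additive values. The buyers' types
are independent draws from one distribution, under which the values of different
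items are independent. The seller can always run the auction of
\citet{Myerson1981} for each item. When does this \emph{separate selling} leave
no revenue on the table?

\citet{Mikami2026} answers the question for finitely supported values. Apart from
a degenerate case, separate selling is optimal for $n\ge2$ buyers if and only if
it is optimal to sell to a single buyer only at the highest possible value of
each item. The answer is the same for every $n\ge2$. It is also the same under
Bayesian incentive compatibility (BIC) and dominant-strategy incentive
compatibility (DSIC).

Neither the statement nor its interpretation refers to finiteness, but the proof
needs it twice. It changes how ties are broken, and ties may have probability
zero in general. It also uses the fact that finitely many strict incentive
constraints survive a small perturbation. With infinite supports, every
perturbation may induce some types to deviate. Approximation by finite supports
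does not settle the matter, since the revenue gains can vanish in the limit.

Our first result removes the restriction under BIC. For arbitrary marginals with
finite means, outside the same degenerate case, separate selling is optimal if and
only if top selling is optimal for one buyer (Theorem~\ref{thm:bic}). The
marginals may be unbounded, irregular or singular, and may have any atoms. The
main step does not even require independence across items: separate selling is
optimal if and only if no one-buyer menu earns more than its ironed virtual
surplus, computed from the marginals (Proposition~\ref{prop:criterion}).

One would like the same statement under DSIC. We prove it for regular
distributions, allowing an atom at the highest value
(Theorem~\ref{thm:regular}), and we disprove it in general
(Theorem~\ref{thm:example}). In our counterexample one item takes three values,
and the other takes four values together with a sequence converging to one of
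them. Separate selling is DSIC-optimal for two buyers although top selling is
not. A Bayesian mechanism earns strictly more, and with three or more buyers a
DSIC mechanism beats separate selling as well. Thus both invariance properties
of the finite case fail.

Why does a convergent sequence matter? A profitable perturbation gives one buyer
a discount on one item that depends on the reports for the other. Types just
below the original price accept the discount and displace the opponent. Under
BIC the seller needs to deliver only average winning probabilities, and these
extra sales do no harm. Under DSIC the displacement must itself respect the
opponent's incentives, and in the example this costs more than the perturbation
earns.

\paragraph{Related literature.}
The closest work is \citet[Theorem~3.2]{Mikami2026}, from which we take the
notion of top selling and the two easy implications of Theorem~\ref{thm:bic}.
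Earlier, \citet{Yao2017} solved the problem for two items with i.i.d.\ binary
values, and \citet{Zuo2017} related optimality of separate selling to equality of
BIC and DSIC revenues for finite i.i.d.\ values.

For continuous values, \citet{MMW1989} show that a bundle discount improves on
separate prices for one buyer. Our test menu in Lemma~\ref{lem:test} is a version
of their discount with lotteries. \citet{JMM2007} introduce the mixed bundling
auctions that we modify in Theorem~\ref{thm:regular}. These beat separate
efficient auctions and, under further conditions, separate auctions with
reserves. \citet{KSTZ2022} prove by duality that separate selling is not
BIC-optimal for smooth positive densities on a bounded interval, and
\citet{Yin2026} gives a DSIC improvement for uniform values and any number of
buyers. These last two papers also represent competition by a convex cost of
winning probabilities, as we do. Their distributions have no atom at the top, so
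separate selling is never optimal there.

Our virtual values are the marginal revenues of \citet{BulowRoberts1989}. See
\citet{Skreta2007} and \citet{MonteiroSvaiter2010} for single-item auctions with
general distributions. To verify the counterexample we bound every gain by a
small multiple of lost virtual surplus. \citet{LiuLiuWang2026} use stability
arguments of a similar kind to prove hardness results for finite supports.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:bic} treats BIC and
Section~\ref{sec:dsic} treats DSIC. Section~\ref{sec:conclusion} states what
remains open. The proofs are in Appendix~\ref{app}.

\section{Model}\label{sec:model}

There are $m\ge2$ items and $n$ buyers. Their types $v_i=(v_{i1},\dots,v_{im})$
are independent draws from a distribution $\mathbf F$ on $\mathbb R_+^m$, and $t$
denotes a generic draw. Each marginal $F_j$ has a finite mean and is not a point
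mass. Item values are independent, except where Proposition~\ref{prop:criterion}
allows otherwise. Let $V_j$ be the support of $F_j$, and put
\[
\bar v_j=\sup V_j\in(0,\infty],\qquad p_j=\Pr(t_j=\bar v_j),\qquad
Q_j(z)=\Pr(t_j\ge z).
\]
Item $j$ is \emph{trivial} if $\Pr(0<t_j<\bar v_j)=0$. For finite supports, the
standing assumption of \citet{Mikami2026} says that at least two items are
nontrivial.

Buyers report types in $\prod_jV_j$. A mechanism is a Borel map from report
profiles to allocation probabilities $x_{ij}$, with $\sum_ix_{ij}\le1$, and
payments $\tau_i\ge0$. Buyer $i$ has utility $v_i\cdot x_i-\tau_i$. The mechanism
is DSIC and IR if truthful reporting maximizes this utility and makes it
nonnegative, for every type and all reports of the others. It is BIC and BIR if
the same holds in expectation over the others' types. The suprema of expected
revenue over these two classes are $\Rev_n$ and $\Rev_n^B$. For one buyer the
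classes coincide, and we call such a mechanism $(q,\pi)$ a \emph{menu}.

Separate selling runs an optimal single-item auction for each marginal and earns
$\SREV_n$. A mechanism is \emph{optimal} in a class if it attains the
corresponding supremum. Clearly $\SREV_n\le\Rev_n\le\Rev_n^B$.

We define virtual values without densities. For a cost $c\in[0,\bar v_j)$, let
$z_j(c)$ be the largest maximizer of $(z-c)Q_j(z)$, and let $\phi_j(v)$ be the
Lebesgue measure of
\[
\{c\in[0,\bar v_j):z_j(c)\le v\}.
\]
This is the positive part of the ironed virtual value. By Lemma~\ref{lem:single},
\begin{equation}\label{eq:srev}
\SREV_n=\sum_j\E\max_i\phi_j(v_{ij}).
\end{equation}
The \emph{virtual surplus} of an allocation is $\sum_{i,j}\phi_j(v_{ij})x_{ij}$.

\section{One-buyer reduction under BIC}\label{sec:bic}

\subsection{Separate selling and top selling}

\begin{definition}[Top selling]
Top selling awards item $j$ at price $\bar v_j$ to one of the buyers who report
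$\bar v_j$. If there is no such buyer, the seller keeps the item.
\end{definition}

Top selling is DSIC and IR, and it earns nothing from an item with $p_j=0$. For a
given $n\ge2$, consider the following statements.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\SREV_n=\Rev_n^B$.
\item $\SREV_n=\Rev_n$.
\item With $n$ buyers, top selling is optimal among DSIC and IR mechanisms.
\item With one buyer, top selling is optimal.
\end{enumerate}
\citet{Mikami2026} shows that all four are equivalent when the supports are
finite and at least two items are nontrivial.

\begin{theorem}[Reduction for arbitrary distributions]\label{thm:bic}
Let $n\ge2$. If at most one item is nontrivial, then (i) and (ii) hold.
Otherwise (i), (iii) and (iv) are equivalent, and they imply (ii).
\end{theorem}

In particular, when two items are nontrivial, separate selling can be
BIC-optimal only if every marginal is bounded and has an atom at its highest
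value. This does not force finite supports.

\begin{example}\label{ex:capped}
Let each value equal $1$ with probability $p\in(0,1)$ and be uniform on $[0,1)$
otherwise. Then (iv) holds if and only if $m(1-p)\le p$. The two arguments are
continuous analogues of the slice-tail condition and the top--tail bound of
\citet{Mikami2026}.

A menu with utility $u$ satisfies $\int_0^1q_j\,dt_j\le u(1,t_{-j})$. Hence
$\E[t_jq_j\one_{\{t_j<1\}}]\le\frac{1-p}{p}\E u$, and revenue is at most
$mp+(m\frac{1-p}{p}-1)\E u$. This proves sufficiency. For necessity, add to top
selling the grand bundle at price $m-\varepsilon$. Revenue changes by
$\varepsilon p^{m-1}(m(1-p)-p)+O(\varepsilon^2)$. \hfill$\triangle$
\end{example}

\subsection{A virtual-surplus criterion}

The new implication in Theorem~\ref{thm:bic} is (i)$\Rightarrow$(iv). We first
remove the number of buyers from the problem.

\begin{proposition}\label{prop:criterion}
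Let $n\ge2$, and allow any correlation among a buyer's item values. Then
$\SREV_n=\Rev_n^B$ if and only if every menu $(q,\pi)$ satisfies
\begin{equation}\label{eq:vs}
\E\,\pi(t)\le\E\sum_j\phi_j(t_j)q_j(t).
\end{equation}
\end{proposition}

The seller can offer any interim menu to buyer 1 and auction the remaining supply
to the others. The forgone revenue is convex in her winning probabilities. Her
rivals have the same distribution as she does, so at the Myerson allocation the
marginal cost of item $j$ is exactly $\phi_j(t_j)$. Moving slightly toward a menu
that violates \eqref{eq:vs} therefore raises revenue.

Independence enters only in the second step.

\begin{lemma}\label{lem:test}
Suppose that at least two items are nontrivial and that every menu satisfies
\eqref{eq:vs}. Then, for every $j$, $\phi_j(t_j)=0$ almost surely on
$\{t_j<\bar v_j\}$.
\end{lemma}

This step does need independence. If all items always have the same value, then
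\eqref{eq:vs} follows from the single-item bound, whatever the marginal.

\section{Dominant strategies}\label{sec:dsic}

\subsection{Regular distributions}

\begin{definition}[Regularity]
The marginal $F_j$ is \emph{regular} if $V_j$ is an interval, $F_j$ has a
positive continuous density $f_j$ on its interior and no atom except possibly at
$\bar v_j$, and $v-Q_j(v)/f_j(v)$ is nondecreasing on the interior.
\end{definition}

Regular items are nontrivial. The class includes the marginals of
Example~\ref{ex:capped}.

\begin{theorem}[Reduction for regular distributions]\label{thm:regular}
If every marginal is regular, then (i)--(iv) are equivalent for every $n\ge2$.
\end{theorem}

With two buyers, we reward assignments that give two items to the same buyer, as
in \citet{JMM2007}. The reward alone can lose revenue when reserves bind and the
top values are atoms. We therefore withdraw it when the opponent is, on each
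item, either excluded or at the top. We then embed the resulting auction in a
larger market on the event that all other buyers have low values.

\subsection{A counterexample}

For small $\delta>0$, put $a_k=1-2^{-k}$, $T=1+1/(4\delta)$ and $H=1+1/\delta$.
Let $\mathbf F^\delta$ have two independent items with the following
distributions.
\[
\begin{array}{c|ccccc}
t_1&0&a_k\ (k\ge1)&1&2&T\\\hline
\Pr&\frac12-2\delta&\delta2^{-k}&\frac38&\frac18&\delta
\end{array}
\qquad
\begin{array}{c|ccc}
t_2&0&1&H\\\hline
\Pr&1-\delta-2\delta^3&\delta&2\delta^3
\end{array}
\]

\begin{theorem}[Failure of the reduction under DSIC]\label{thm:example}
For all sufficiently small $\delta$, the distribution $\mathbf F^\delta$ has two
nontrivial items, top selling is not optimal for one buyer, and
\[
\SREV_2=\Rev_2<\Rev_2^B,\qquad\SREV_n<\Rev_n\quad\text{for every }n\ge3.
\]
\end{theorem}

The main claim is $\SREV_2=\Rev_2$. In the proof, any gain over separate selling
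is traced to a rent that type $(1,H)$ earns, and type $(0,H)$ does not, against
the opponent $(2,1)$. Because $a_k\uparrow1$, such a rent requires that some
types $(a_k,H)$ take item 1 from that opponent. Facing those types, the opponent
must then either lose item 1 at the report $(1,0)$ as well, or be compensated
with item 2. The first choice wastes item 1 and the second misallocates item 2,
and both cost more than the gain. With a third buyer the seller can take the two
items from different opponents, which avoids the conflict.

\section{Conclusion}\label{sec:conclusion}

Under BIC, the one-buyer reduction needs no assumption on the marginals beyond
finite means. Under DSIC it holds for finite supports and for regular
distributions, but one accumulation point can destroy it. We do not characterize
DSIC optimality of separate selling for the remaining distributions. Our
counterexample to (ii)$\Rightarrow$(iv) has two buyers, and we do not know whether
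this implication can fail for $n\ge3$.

\appendix
\section{Benchmarks and proofs}\label{app}

\subsection{Single-item benchmarks}

Fix an item and drop its index. For $c\in[0,\bar v)$ let
$\Pi(c)=\max_z(z-c)Q(z)>0$. The largest maximizer $z(c)$ exists because $Q$ is
upper semicontinuous and $zQ(z)\to0$. It is nondecreasing in $c$ and satisfies
$c<z(c)\le\bar v$ and $Q(z(c))>0$. Hence $\phi$ is nondecreasing,
$0\le\phi(v)\le v$, and $\phi(v)\le c$ whenever $v<z(c)$. If $\bar v$ is finite,
then $\phi(\bar v)=\bar v$.

For a nondecreasing $x:V\to[0,1]$, let $I_\rho=\{v\in V:x(v)>\rho\}$. The
\emph{canonical payment} is $\int_0^1(\inf I_\rho)\one_{\{v\in I_\rho\}}\,d\rho$.
It implements $x$ as a mixture of posted prices. By the usual payment formula,
incentive compatibility and individual rationality force the allocation to be
nondecreasing and the payment to be at most the canonical one, even if negative
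payments are allowed.

\begin{lemma}[Myerson]\label{lem:single}
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $z=z(c)$, then $zQ(z)=\E[\phi(t)\one_{\{t\ge z\}}]$.
\item Every single-item menu $(x,\pi)$, even with negative payments, satisfies
$\E\pi\le\E[\phi x]$.
\item Equality holds in (b) if $x$ is a nondecreasing function of $\phi$ that
vanishes where $\phi$ does, and payments are canonical.
\item If $0<v<\bar v$, then $\phi(v)<v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The convex function $\Pi$ has subgradient $-Q(z(c))$ and tends to $0$ as
$c\uparrow\bar v$. Thus $\Pi(c)=\int_c^{\bar v}Q(z(c'))\,dc'$. By Fubini's
theorem,
\[
\E[\phi(t)\one_{\{t\ge z\}}]=\int_0^{\bar v}\min\{Q(z),Q(z(c'))\}\,dc'.
\]
If $z=z(c)$, the integral is $cQ(z)+\Pi(c)=zQ(z)$, which proves (a). For any $z$
with $Q(z)>0$, split the integral at a point $c^*$ where the minimum switches. It
equals $c^*Q(z)+\Pi(c^*)\ge zQ(z)$, with $\Pi(\bar v)=0$. Taking monotone limits
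gives $(\inf I)\Pr(I)\le\E[\phi\one_I]$ for every upper set $I$. Integrating over
the sets $I_\rho$ proves (b).

In (c), each nonempty $I_\rho$ is $\{\phi>c\}=\bigcup_{c'>c}\{t\ge z(c')\}$ for
some $c\ge0$, or $\{\phi\ge c\}=\bigcap_{c'<c}\{t\ge z(c')\}$ for some $c>0$.
Equality follows from (a) by monotone limits. For (d), note that $z(c)\le v$
implies $v-c\ge z(c)-c\ge\Pi(c)\ge\Pi(v)>0$.
\end{proof}

Applied to interim menus, (b) bounds single-item revenue by
$\E\max_i\phi(v_i)$. By (c), selling to a buyer with the highest positive $\phi$
attains the bound. This proves \eqref{eq:srev}.

\subsection{Proof of the virtual-surplus criterion}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
If \eqref{eq:vs} holds, apply it to each buyer's interim menu. Revenue is then at
most expected virtual surplus, which is at most $\SREV_n$ by \eqref{eq:srev}.

For the converse, let $M_j=\max_{i\ge2}\phi_j(v_{ij})$ have distribution function
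$G_j$ and quantile function $G_j^{-1}$. Put $C_j(y)=\int_0^yG_j^{-1}$. This
function is convex, and $C_j(1)=\E M_j<\infty$. With independent uniform variables
$\xi_j$ on $[0,1]$, define
\[
U_j=(1-\xi_j)G_j(M_j-)+\xi_jG_j(M_j).
\]
Then $U_j$ is uniform, $M_j=G_j^{-1}(U_j)$ almost surely, and $U_j$ is
nondecreasing in $M_j$ for fixed $\xi_j$.

Given a menu $(y,\pi)$, charge buyer 1 the amount $\pi(v_1)$ and give her item $j$
if $U_j\le y_j(v_1)$. Otherwise, if $M_j>0$, give the item to a buyer $i\ge2$
with $\phi_j(v_{ij})=M_j$, chosen uniformly. Buyer 1's interim menu is $(y,\pi)$.
For $i\ge2$, fix the other reports and the $\xi_j$. Her allocation of item $j$ is
a nondecreasing function of $\phi_j(v_{ij})$ that vanishes at zero. Charge her
the canonical payment for each item. The mechanism is BIC and BIR, and by
Lemma~\ref{lem:single}(c) it earns
\[
R(y,\pi)=\E\pi(t)+\sum_j\bigl[\E M_j-\E C_j(y_j(t))\bigr].
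\]

Write $\phi_j=\phi_j(t_j)$. Let $y_j^0(t)=\frac12(G_j(\phi_j-)+G_j(\phi_j))$ if
$\phi_j>0$, and let $y_j^0(t)=0$ otherwise. Let $\pi^0$ be the sum of the
canonical payments. With this menu the mechanism maximizes virtual surplus almost
surely, so
\[
R(y^0,\pi^0)=\SREV_n,\qquad\E\pi^0=\sum_j\E[\phi_jy_j^0].
\]

We claim that, for almost every $t$, the function $C_j$ on $[0,1]$ has derivative
$\phi_j$ at $y_j^0(t)$. If $L$ is the distribution function of $\phi_j$, then
$G_j=L^{n-1}$. If the realized $\phi_j$ is an atom of $L$, then $G_j$ jumps there,
and $G_j^{-1}$ equals $\phi_j$ near $y_j^0(t)$. Otherwise, outside a null set,
$\phi_j>0$ and $L(\phi_j-h)<L(\phi_j)<L(\phi_j+h)$ for all $h>0$. The same
inequalities hold for $G_j$, so $G_j^{-1}(y)\to\phi_j$ as
$y\to G_j(\phi_j)=y_j^0(t)$. This proves the claim.

For any menu $(q,\pi)$, the mixture
$(y^\varepsilon,\pi^\varepsilon)=(1-\varepsilon)(y^0,\pi^0)+\varepsilon(q,\pi)$ is
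a menu. The difference quotients of $C_j$ are monotone in $\varepsilon$ and at
most $C_j(1)$. By monotone convergence,
\[
\lim_{\varepsilon\downarrow0}
\frac{R(y^\varepsilon,\pi^\varepsilon)-\SREV_n}{\varepsilon}
=\E[\pi-\pi^0]-\sum_j\E[\phi_j(q_j-y_j^0)]
=\E\pi-\sum_j\E[\phi_jq_j].
\]
If $\SREV_n=\Rev_n^B$, the limit is at most zero, which is \eqref{eq:vs}.
\end{proof}

\subsection{Proof of the one-buyer reduction}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Suppose the conclusion fails for item 1. Then item 1 is nontrivial and
$a:=z_1(0)<\bar v_1$. Choose $c_1\in(a,\bar v_1)$ and put $b=z_1(c_1)>a$.

Let item 2 be another nontrivial item, and take $v_0\in V_2\cap(0,\bar v_2)$. By
Lemma~\ref{lem:single}(d) we can choose $\phi_2(v_0)<c_2<z'<v_0$. Then
$z:=z_2(c_2)>v_0$. The interval $I_2=[z',z)$ has positive probability, and
$\phi_2\le c_2<z'$ on it. Put $I_1=[a,b)$.

For small $\varepsilon>0$, let $\alpha=\varepsilon/(b-a)$ and
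$\beta=\varepsilon/(z-z')$. Offer item 1 with probability $\alpha$ at price
$\alpha b$, and item 2 with probability $\beta$ at price $\beta z$. When the buyer
accepts at indifference, Lemma~\ref{lem:single}(a) shows that
$\pi-\sum_j\phi_jq_j$ has mean zero. Now offer both lotteries together at a
discount of $\varepsilon$. The pair is a best choice exactly when
\[
t_1\ge a,\qquad t_2\ge z',\qquad\frac{t_1-a}{b-a}+\frac{t_2-z'}{z-z'}\ge1.
\]
Let these types buy it. All other types keep their choices. The quantity
$\pi-\sum_j\phi_jq_j$ changes by
\[
\begin{array}{ll}
-\varepsilon&\text{if }t_1\ge b,\ t_2\ge z,\\
\alpha(a-\phi_1)&\text{if }t_1\in I_1,\ t_2\ge z,\\
\beta(z'-\phi_2)&\text{if }t_1\ge b,\ t_2\in I_2,\\
\alpha(b-\phi_1)+\beta(z'-\phi_2)&\text{if }t\in I_1\times I_2\text{ buys the pair.}
\end{array}
\]
Lemma~\ref{lem:single}(a) at $a$ and $b$ gives
$\E[(a-\phi_1)\one_{I_1}]=(b-a)Q_1(b)$. By independence, the first two lines
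cancel in expectation. The third is positive on an event of positive probability,
and the fourth is nonnegative. So the menu violates \eqref{eq:vs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bic}]
Suppose all items other than $h$ are trivial, so that $\phi_j(t_j)=t_j$ for
$j\ne h$. Given a menu and $t_{-h}$, the pair $(q_h,\pi-\sum_{j\ne h}t_jq_j)$ is a
single-item menu with possibly negative payments. Lemma~\ref{lem:single}(b) and
independence give \eqref{eq:vs}. Proposition~\ref{prop:criterion} gives (i), and
hence (ii).

Now let at least two items be nontrivial.

\emph{(i)$\Rightarrow$(iv).} By Proposition~\ref{prop:criterion} and
Lemma~\ref{lem:test}, every menu earns at most $\sum_{j:p_j>0}\bar v_jp_j$. This
is the revenue of top selling.

The other implications are the arguments of \citet{Mikami2026}, which do not use
finiteness. Either of (iii) and (iv) forces $p_j>0$ for all $j$, because some
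posted price earns positive revenue from each item.

\emph{(iv)$\Rightarrow$(i), (ii), (iii).} Given a menu, sell the unallocated
probability $1-q_j$ at unit price $\bar v_j$ whenever $t_j=\bar v_j$. Truthful
utilities are unchanged and no misreport becomes more attractive. By (iv) the new
menu earns at most $\sum_j\bar v_jp_j$, so the old one satisfies
$\E\pi\le\sum_j\bar v_j\E[q_j\one_{\{t_j=\bar v_j\}}]$. Applying this to interim
menus shows that $\Rev_n^B$ is at most the revenue of top selling, which is at
most $\SREV_n$.

\emph{(iii)$\Rightarrow$(iv).} Suppose a menu beats top selling. Offer it to buyer
1 when no other buyer reports a top value, an event of positive probability, and
use top selling otherwise. The other buyers can obtain items only at top prices,
so the mechanism is DSIC and IR. It earns more than top selling.
\end{proof}

\subsection{Proof for regular distributions}

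\begin{proof}[Proof of Theorem~\ref{thm:regular}]
By Theorem~\ref{thm:bic}, it suffices to prove (ii)$\Rightarrow$(iii). Let
$r_j=z_j(0)>0$. Differentiating $(z-c)Q_j(z)$ shows that $\phi_j$ is the positive
part of $v-Q_j(v)/f_j(v)$ on the interior of $V_j$. Integration then gives the
identity of Lemma~\ref{lem:single}(a) for every $z\in V_j$ with $z\ge r_j$. In
particular, the second-price auction with reserve $r_j$ is optimal for item $j$.

If $r_j=\bar v_j$ for all $j$, separate selling and top selling earn the same
revenue, and we are done. So suppose $r_2<\bar v_2$. We improve on separate
selling using items 1 and 2 only.

\emph{Step 1: two buyers.} Denote the types by $t$ and $s$, and fix
$0<\beta<\min(r_1,r_2)$. The \emph{surplus} of an assignment is the sum, over
sold items $j$, of the recipient's value minus $r_j$. Add a bonus $\beta$ if one
buyer receives both items. Let $W_\beta(t,s)$ be the maximum total, and let
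$W_\beta(s)$ be the maximum when only $s$ is present.

The \emph{bonus auction} chooses a maximizing assignment that sells every item
for which some value reaches the reserve. It leaves type $t$ the utility
$W_\beta(t,s)-W_\beta(s)$, and symmetrically for $s$. These are the
Vickrey--Clarke--Groves payments of an affine maximizer, so the auction is DSIC
and IR with nonnegative payments. No buyer receives item $j$ at a value below
$r_j-\beta$. Setting $\beta=0$ gives separate selling.

Call a type \emph{inert} if each coordinate $j$ is either below $r_j-\beta$ or
equal to $\bar v_j$. If neither type is inert, run the bonus auction. If both
are, sell separately. If only $s$ is inert, offer $t$ at price $r_j$ each item
with $s_j<r_j-\beta$, and nothing else. In that case $s$ keeps her outcome from
the bonus auction, and also buys at price $\bar v_j$ each item with
$s_j=\bar v_j$ that she has not received. Treat the opposite case symmetrically.

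This mechanism is feasible. Apart from sales at price $\bar v_j$ to buyers
reporting $\bar v_j$, a buyer faces posted prices against an inert opponent and
the bonus auction against any other. Those extra sales give zero utility to a
truthful buyer and at most zero to a misreporting one. So the mechanism is DSIC
and IR, and rents against an inert opponent are those of separate selling.

Consider the fall in the rent of $t$ relative to separate selling, divided by
$\beta$. It lies in $[-1,1]$ and tends to $\one_N(\one_B-\one_A)$ as
$\beta\downarrow0$. Here $N$ is the event that $s_j\in[r_j,\bar v_j)$ for some
$j$, and $B$ is the event $s\ge r$. On $A$, one buyer has, for both items, a
weakly highest value that reaches the reserve. Put $\rho_j=Q_j(r_j)$ and
$g_j=\Pr(r_j\le s_j<t_j)$. On $B$, the event $A$ fails exactly when each buyer is
strictly higher on one item, and this implies $N$. Hence
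\begin{align*}
\Pr(N\cap B\setminus A)&=g_1\bigl(g_2+\rho_2(1-\rho_2)\bigr)
+g_2\bigl(g_1+\rho_1(1-\rho_1)\bigr),\\
\Pr(N\cap A\setminus B)&=\rho_1(1-\rho_1)g_2+\rho_2(1-\rho_2)g_1.
\end{align*}
The two buyers' expected rents therefore fall by $4g_1g_2\beta+o(\beta)$ in total.

Welfare is unchanged at profiles containing an inert type. Elsewhere it equals the
surplus plus the reserves of the sold items. The surplus is within $\beta$ of
$W_0(t,s)$, and at each profile it equals $W_0(t,s)$ for small $\beta$. Every item
sold under separate selling is still sold. By dominated convergence, expected
welfare falls by at most $o(\beta)$. Since $g_2>0$, revenue rises for small
$\beta$ if $g_1>0$.

If $g_1=0$, then $r_1=\bar v_1$ and $p_1>0$. Since $v-Q_1(v)/f_1(v)$ is
nondecreasing and $Q_1\ge p_1$, the density $f_1$ is bounded away from zero near
$\bar v_1$. The event
\[
r_1-\beta/2<t_1<r_1,\qquad s_1<r_1-\beta,\qquad r_2\le s_2<t_2
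\]
thus has probability at least a positive constant times $\beta$. On it neither
type is inert, and item 1 is sold although separate selling withholds it. Welfare
rises at first order, so revenue rises here too.

\emph{Step 2: more buyers.} Let the mechanism of Step 1 gain $\Gamma>0$, and let
$n\ge3$. For $j=1,2$, put $d_j=r_j$ if $\Pr(t_j<r_j)>0$. Otherwise choose
$d_j>r_j$ with $\Pr(t_j<d_j)=\mu$, where $\mu$ is small. Write
$\mu_j=\Pr(t_j<d_j)$. Call buyers $3,\dots,n$ \emph{outsiders}, and call an
outsider \emph{low} if her values for $j=1,2$ are both below the corresponding
$d_j$.

For item $j$, let $k$ be the highest outsider, breaking all ties by index. Give
the item to the highest of buyers $1$, $2$ and $k$, subject to the reserve $r_j$,
but leave out $k$ if $v_{kj}<d_j$ and all other outsiders are low. Each buyer wins
item $j$ when her value for it passes a threshold that is at least $r_j$ and
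depends only on the other buyers' reports. Charge this threshold. The mechanism is
DSIC and IR, and its revenue equals its expected virtual surplus.

Virtual surplus is lost on item $j$ only if $d_j>r_j$, buyers $1$, $2$ and $k$ are
all below $d_j$, and the other outsiders are low. The expected loss is therefore
$O(\mu^3(\mu_1\mu_2)^{n-3})$. When all outsiders are low, they receive neither
item, and buyers 1 and 2 face two-buyer separate selling. On this event substitute
the mechanism of Step 1. No outsider's outcome changes, and revenue rises by
$\Gamma(\mu_1\mu_2)^{n-2}$. Since $\mu_1\mu_2\ge\mu^2$ for small $\mu$, the gain
exceeds the loss.
\end{proof}

\subsection{Proof of the counterexample}

Throughout, $\delta$ is sufficiently small. Comparing prices gives $z_1(c)=1$ for
$c<1/2$ and $z_1(c)=T$ otherwise. Similarly, $z_2(c)=1$ for $c<1-2\delta$ and
$z_2(c)=H$ otherwise. Thus $\phi_1$ and $\phi_2$ vanish below $1$, and
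\[
\phi_1(1)=\phi_1(2)=\tfrac12,\quad\phi_1(T)=T,\qquad
\phi_2(1)=1-2\delta,\quad\phi_2(H)=H.
\]
Both items are nontrivial and have a positive virtual value below the top. By
Lemma~\ref{lem:test} and Proposition~\ref{prop:criterion}, $\SREV_n<\Rev_n^B$ for
every $n\ge2$. By Theorem~\ref{thm:bic}, top selling is not optimal for one buyer.
Two assertions of Theorem~\ref{thm:example} remain.

\begin{proof}[Proof that $\Rev_2=\SREV_2$]
Take a DSIC and IR mechanism. By averaging over the two orders of the buyers, we
may assume that it is symmetric. Let $x(t;s)$, $y(t;s)$ and $u(t;s)$ be the
allocations of items 1 and 2 and the utility of type $t$ against the report $s$.
All these quantities are bounded.

At a profile, the \emph{shortfall} on an item is the highest virtual value minus
the virtual surplus obtained from that item. It is nonnegative. Let $\Lambda$ be
the expected total shortfall. By \eqref{eq:srev}, revenue equals
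$\SREV_2-\Lambda+2\E_s\Phi(s)$, where
\[
\Phi(s)=\E_t\bigl[(t_1-\phi_1(t_1))x(t;s)+(t_2-\phi_2(t_2))y(t;s)-u(t;s)\bigr].
\]
We show that $2\E\Phi\le\Lambda$. Constants in $O(\cdot)$ depend neither on
$\delta$ nor on the mechanism. Write $\mu_a=\Pr(t_1=a)$ and $K=H-1=1/\delta$.

\emph{Step 1: item 1 alone.} Fix $t_2$ and $s$, and regard $x$ and $u$ as functions
of $t_1$. Both are nondecreasing. Put $J=u(1)-u(0)$ and $a_0=0$. The incentive
constraints between consecutive $a_k$ give
\[
2^{-k-1}x(a_k)\le u(a_{k+1})-u(a_k),\qquad u(a_k)-u(a_{k-1})\le2^{-k}x(a_k).
\]
Also $0\le u(1)-u(a_k)\le2^{-k}$. Summing,
\begin{equation}\label{eq:J}
\tfrac12\sum_{k\ge1}2^{-k}x(a_k)\le J\le\sum_{k\ge1}2^{-k}x(a_k).
\end{equation}
Define $S(t_2;s)=\E_{t_1}[u-(t_1-\phi_1(t_1))x]$. We have $u(2)\ge u(1)+x(1)$,
$u(T)\ge u(2)+(T-2)x(2)$ and $\delta(T-2)=\frac14-\delta$. Together with the first
inequality in \eqref{eq:J}, these give
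\begin{align}
S(t_2;s)&\ge\sum_{a<1}\mu_au(a)+(\tfrac12+\delta)u(1)-2\delta J
+(\tfrac1{16}-\delta)\bigl(x(2)-x(1)\bigr)\label{eq:S1}\\
&\ge u(0)+\tfrac1{20}\bigl(x(2)-x(1)\bigr)\ \ge\ 0.\label{eq:S2}
\end{align}
Since $t_2-\phi_2(t_2)$ is nonzero only at $t_2=1$,
\begin{equation}\label{eq:Phi}
\Phi(s)=2\delta^2\,\E_{t_1}y((t_1,1);s)-\E_{t_2}S(t_2;s).
\end{equation}

\emph{Step 2: opponents with $s_2\ne1$.} If $s_2=0$, use
$S(H;s)\ge u((0,H);s)\ge Ky((0,1);s)$ in \eqref{eq:Phi} to obtain
$\Phi(s)\le2\delta^2(1-y((0,1);s))$. Type $(0,1)$ has probability $\mu_0\delta$,
and its shortfall on item 2 against $s$ is $(1-2\delta)(1-y((0,1);s))$.

If $s_2=H$, then $\Phi(s)\le2\delta^2\E_{t_1}y((t_1,1);s)$. The event $t_2=1$ has
probability $\delta$, and on it the shortfall on item 2 is at least $Ky$. The two
cases together give
\begin{equation}\label{eq:easy}
\E[\Phi(s)\one_{\{s_2\ne1\}}]\le O(\delta)\Lambda.
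\end{equation}

\emph{Step 3: opponents with $s_2=1$.} For $a,b\in V_1$, define
\begin{align*}
Y(a,b)&=Ky((a,1);(b,1)),&w(a,b)&=K-Y(a,b)-Y(b,a)\ge0,\\
u_b(a)&=u((a,H);(b,1)),&J(b)&=u_b(1)-u_b(0)\ge0,\\
\Delta(b)&=x((2,1);(b,1))-x((1,1);(b,1))\ge0.
\end{align*}
Type $(a,H)$ can report $(a,1)$, so $u_b(a)\ge Y(a,b)$. Type $(1,H)$ can also
report $(2,1)$, whose own utility is at least $x((1,1);(b,1))$. This gives
$u_b(1)\ge Y(2,b)-\Delta(b)$. Hence the following slacks are nonnegative:
\[
e(a,b)=\begin{cases}u_b(a)-Y(a,b),&a<1,\\
u_b(1)+\Delta(b)-Y(a,b),&a\in\{1,2\}.\end{cases}
\]
Put
\[
\mathcal E=\sum_{a,b\ne T}\mu_a\mu_be(a,b),\qquad
\mathcal D=\sum_{b\ne T}\mu_b\Delta(b),\qquad
\mathcal W=\sum_{a,b}\mu_a\mu_bw(a,b).
\]
By \eqref{eq:Phi}, and by \eqref{eq:S2} for $t_2=0,1$,
\begin{equation}\label{eq:main}
\E[\Phi(s)\one_{\{s_2=1\}}]\le2\delta^4\,\Xi-\frac{\delta^2}{20}\mathcal D,
\qquad
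\Xi:=\sum_b\mu_b\Bigl[\sum_a\mu_aY(a,b)-S(H;(b,1))\Bigr].
\end{equation}
In $\Xi$, apply \eqref{eq:S1} for $b\ne T$ and \eqref{eq:S2} for $b=T$. Using
$Y(T,b)+Y(b,T)\le K$, $Y(T,T)\le K/2$ and $\mu_T=\delta$, we obtain
\begin{equation}\label{eq:Xi}
\Xi\le-\mathcal E+\frac{\mathcal D}2+2\delta\sum_{b\ne T}\mu_bJ(b)
+\delta\sum_{b\ne T}\mu_b\Bigl(\frac K2-u_b(1)\Bigr)
+\delta\Bigl(\frac K2-u_T(0)\Bigr).
\end{equation}

\emph{Step 4: reduction to the single rent $J(2)$.} Let
$\gamma=u_0(1)+\Delta(0)-K/2$. For $b\ne T$ we have $Y(b,0)\le K/2+\gamma$, and so
\begin{equation}\label{eq:low}
u_b(1)\ge u_b(0)\ge Y(0,b)\ge K/2-\gamma-w(0,b).
\end{equation}
For $b=T$, put $\omega=1-x((1,1);(0,1))$. Against $(0,1)$, type $(T,1)$ has
utility at least $(T-1)(1-\omega)$, while $u_0(T)\le u_0(1)+T-1$. Since $(T,H)$
can report $(T,1)$, it follows that $Y(T,0)\le u_0(1)+(T-1)\omega$. Therefore
\[
u_T(0)\ge Y(0,T)\ge K/2-\gamma-w(0,T)-(T-1)\omega.
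\]
As $\delta(T-1)=1/4$ and $\sum_b\mu_bw(0,b)\le\mathcal W/\mu_0$, the last two terms
of \eqref{eq:Xi} total at most $2\delta\gamma^++O(\mathcal W)+\omega/4$.

For $b\ne T$, the definition of $e$ gives $Y(b,2)\ge u_2(0)-e(b,2)$. Hence
\begin{equation}\label{eq:up}
u_b(1)+\Delta(b)=Y(2,b)+e(2,b)\le K-u_2(0)+e(b,2)+e(2,b).
\end{equation}
Combine this with \eqref{eq:low} at $b$ and at $2$:
\[
J(b)\le2\gamma+w(0,2)+w(0,b)+e(b,2)+e(2,b).
\]
Since $\mu_0$ and $\mu_2$ are bounded away from zero,
$\sum_{b\ne T}\mu_bJ(b)\le2\gamma^++O(\mathcal E+\mathcal W)$. Finally,
\[
u_2(0)=u_2(1)-J(2)\ge Y(2,2)-\Delta(2)-J(2),\qquad Y(2,2)=\tfrac12(K-w(2,2)).
\]
So \eqref{eq:up} at $b=0$ yields
$\gamma\le J(2)+O(\mathcal E+\mathcal D+\mathcal W)$. Substitute these bounds into
\eqref{eq:Xi}. The coefficient of $\mathcal E$ is $-1+O(\delta)<0$, and therefore
\begin{equation}\label{eq:Xi2}
\Xi\le O\bigl(\delta J(2)+\mathcal D+\mathcal W+\omega\bigr).
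\end{equation}

\emph{Step 5: the remaining terms are paid for by shortfall.} At the profile
$((a,1),(b,1))$, the shortfall on item 2 is $(1-2\delta)\delta\,w(a,b)$. Thus
$\mathcal W\le O(\delta^{-3})\Lambda$. At $((1,1),(0,1))$, the shortfall on item 1
is $\omega/2$. Thus $\omega\le O(\delta^{-2})\Lambda$.

Let $t^k=(a_k,H)$. The second inequality in \eqref{eq:J} gives
\[
\delta J(2)\le\sum_{k\ge1}\mu_{a_k}\,x(t^k;(2,1)).
\]
Add the two incentive constraints between the types $(2,1)$ and $(1,0)$ against
$t^k$. They imply $x((2,1);t^k)+y((2,1);t^k)\ge x((1,0);t^k)$. By feasibility,
\[
x(t^k;(2,1))\le\bigl[1-x((1,0);t^k)\bigr]+y((2,1);t^k).
\]
The profile $((1,0),t^k)$ has probability of order $\delta^3\mu_{a_k}$, and its
shortfall on item 1 is half of the bracketed term. The profile $((2,1),t^k)$ has
probability $\delta^4\mu_{a_k}/4$, and its shortfall on item 2 is at least
$y((2,1);t^k)/\delta$. Summing over $k$ gives
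$\delta J(2)\le O(\delta^{-3})\Lambda$.

Now \eqref{eq:easy}, \eqref{eq:main} and \eqref{eq:Xi2} imply
\[
2\E\Phi\le O(\delta)\Lambda+\Bigl(O(\delta^4)-\frac{\delta^2}{10}\Bigr)\mathcal D
\le\Lambda.\qedhere
\]
\end{proof}

\begin{proof}[Proof that $\Rev_n>\SREV_n$ for $n\ge3$]
As in \citet{Mikami2026}, we create slack by letting a report for one item affect
a tie for the other. Start from Myerson auctions with the tie-breaking order
$2,1,3,4,\dots$ for item 1 and $3,1,2,4,\dots$ for item 2. Write $t=v_1$. Let $E$
be the event that $v_{21}\in\{1,2\}$, $v_{32}=1$, and buyers $4,\dots,n$ report
$(0,0)$. On $E$, buyer 1 faces the posted prices $T$ and $H$. Make two changes on
$E$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $v_{31}\ne T$ and $t\in\{(1,H),(2,H)\}$, move probability $4\delta$ of
item 1 from buyer 2 to buyer 1.
\item If $v_{22}\ne H$ and $t=(T,1)$, take probability $\delta$ of item 2 from
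buyer 3. Give it to buyer 1 if $v_{31}\ne T$, and keep it otherwise.
\end{enumerate}
Fix a buyer $i\ge2$ and the other buyers' reports. Her allocation of each item $j$
is still a nondecreasing function of $\phi_j(v_{ij})$ alone, and it vanishes at
zero. Charge her canonical payments.

Buyer 1's outcomes change only on $E\cap\{v_{31}\ne T\}$. There we assign the
following allocations and payments.
\[
\begin{array}{lll}
t\in\{(1,H),(2,H)\}:&(4\delta,1),&H+4\delta,\\
t=(T,H):&(1,1),&T+H-1,\\
t=(T,1),\text{ if }v_{22}\ne H:&(1,\delta),&T+\delta.
\end{array}
\]
Her truthful utility is $4\delta(t_1-1)^+\one_{\{t_2=H\}}$, which equals $1$ at
$(T,H)$. The first option gives her $4\delta(t_1-1)+t_2-H$, which is at most her
truthful utility. The second and third give $1$ to type $(T,H)$ and at most $0$ to
every other type. The unchanged options give at most $0$. So the mechanism is DSIC
and IR.

For each $t_2$, buyer 1 pays the canonical amount for item 1, and she pays $H$ for
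item 2 when $t_2=H$. By Lemma~\ref{lem:single}(c), the expectation of every
payment other than her extra payment in (b) equals the corresponding virtual
surplus. Change (a) preserves virtual surplus. Change (b) occurs with positive
probability. It removes $\delta(1-2\delta)$ of virtual surplus from buyer 3, and it
collects $\delta$ from buyer 1 with conditional probability $1-\delta$. The net
conditional gain is $\delta^2>0$.
\end{proof}

\end{document}
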